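\documentclass[10pt,twocolumn,nofootinbib,aps,prd]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{times}

\newcommand{\vev}[1]{\langle {#1} \rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{A Peccei-Quinn Boson Nearly as Light as the Axion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The radial partner $\phi$ of the QCD axion $a$, the Peccei-Quinn (PQ) boson, is known to be allowed well below the weak scale. Existing natural and viable models nevertheless have $m_\phi/m_a\gtrsim 10^{6}$, and a recent attempt with $m_\phi\sim m_a$ was found to be excluded by fifth force searches. We show that this gap can be closed without tuning. In our model, the PQ symmetry is broken at 10~TeV, and the large axion decay constant is induced in free scalars that communicate with other fields only through mass mixing. To all orders, these scalars acquire no one-particle irreducible mass correction, quartic, or Higgs portal. For any number of them, we derive two-sided bounds on $m_a$ and $m_\phi$ and show that $m_\phi>m_a$. Two free scalars suffice to approach this limit. The coupling of $\phi$ to matter falls as $m_\phi^2$, so that laboratory and stellar bounds are evaded. Our reference point has $m_\phi=1~{\rm meV}\approx 2\,m_a$, generates the Higgs mass parameter from PQ breaking, and needs no new dimensionless coupling below $10^{-4}$. It predicts a second light axion, whose displacement from the QCD line measures $m_\phi/m_a$.

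\end{abstract}
\maketitle

Quantum chromodynamics (QCD) admits a CP violating angle $\bar\theta$, which the limit on the neutron electric dipole moment confines to $\bar\theta\lesssim10^{-10}$ \cite{Abel}. Nothing in the Standard Model (SM) accounts for such a small number. The Peccei-Quinn (PQ) mechanism \cite{PQ} addresses this {\it strong CP problem} with a spontaneously broken and anomalous $U(1)_{\rm PQ}$, whose Goldstone boson, the axion $a$ \cite{WW}, relaxes $\bar\theta$ to zero. In conventional models its mass is $m_a=\sqrt{\chi}/f_a$, where $\chi\approx(75.5~{\rm MeV})^4$ is the topological susceptibility \cite{Cortona}. Supernova and neutron star cooling require a decay constant $f_a\gtrsim4\times10^8$~GeV \cite{PDG,Buschmann}.

The scalar whose vacuum expectation value (vev) supplies $f_a$ also has a radial excitation, the PQ boson $\phi$, usually assigned a mass of order $f_a$. Davoudiasl and Schnubel \cite{DS} showed that $m_\phi=1$~GeV is compatible with $f_a=10^9$~GeV and with {\it finite naturalness} \cite{Farina}, that is, with the absence of large loop corrections from physical mass scales. In their model the same vev generates the Higgs mass parameter. It is then natural to ask how light $\phi$ can be.

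Both $m_\phi$ and $m_a$ can be lowered by raising $f_a$, so we compare models through the ratio $m_\phi/m_a$. It is $2\times10^{11}$ at the reference point of Ref.~\cite{DS}. Yin \cite{Yin} obtained $m_\phi/m_a\sim10^8$ from a large wave function factor for the PQ field. The earlier two Higgs doublet model of Allison, Hill, and Ross \cite{AHR} reaches $\sim10^6$, the lowest natural and viable value that we are aware of. Recently, Di~Luzio {\it et al.} \cite{TooVisible} studied the invisible axion limit of a model by Murayama \cite{Murayama}, in which the quark condensate induces the PQ vev. There $m_\phi$ is comparable to $m_a$, but they found this limit to be excluded by fifth force constraints.

Two obstacles stand in the way. First, in a KSVZ model \cite{KSVZ} such as that of Ref.~\cite{DS}, the PQ field gives a mass $m_F$ to a new quark. The 1-loop potential $-(3m_F^4/16\pi^2)\ln(m_F^2/Q^2)$, with $Q$ the renormalization scale, then contributes
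\beq
|\delta m_\phi^2|\sim\frac{3}{2\pi^2}\frac{m_F^4}{f_a^2}
\label{floor}
\eeq
per unit of the logarithm. For $m_F=3$~TeV, a ratio $m_\phi/m_a$ below $6\times10^8$ needs a cancellation. Second, $\phi$ couples to nucleons with a strength $\sim0.3~{\rm GeV}/f_a$. For $f_a=10^{10}$~GeV and $m_\phi\sim m_a$, it would mediate a submillimeter force $10^{16}$ times stronger than gravity.

In this work, we remove both obstacles by letting different fields break the symmetry and carry the decay constant. The latter will have no interactions at all, other than a mass mixing. Several of the ingredients are known. Shift symmetries were used to protect a feebly coupled PQ field in Refs.~\cite{AHR,Yin}. A light scalar coupled only through a super-renormalizable operator was studied by Piazza and Pospelov \cite{PP}. Vevs induced by soft mixing are familiar as a source of {\it small} scales \cite{Ma}. Aligned and clockwork axions obtain a large $f_a$ from low scale breaking, with heavy radial modes \cite{clockwork}, and the general theory of mixed QCD axions was given by Gavela, Qu\'ilez, and Ramos \cite{GQR}. What is new here, to our knowledge, is a PQ boson that is radiatively stable and experimentally allowed down to the axion mass, along with the bounds and relations that govern it. We now describe the setup.

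Let $S$ and $\Phi_i$, $i=1,\dots,n$, be complex SM singlets of unit PQ charge, and let $H$ be the Higgs doublet. We take the potential
\beq
\begin{aligned}
V={}&\frac{\lambda_H}{2}|H|^4-\kappa|H|^2|S|^2+\frac{\lambda_S}{2}|S|^4-\mu_S^2|S|^2\\
&+\sum_i\left[m_i^2|\Phi_i|^2-b_i\,(\Phi_i^\dagger S+\text{\small H.C.})\right],
\end{aligned}
\label{V}
\eeq
with all parameters positive. As in Ref.~\cite{DS}, we omit a bare Higgs mass, and the color anomaly comes from a vector-like quark $F$ with the gauge charges of $d_R$, of which only $F_L$ has PQ charge. Here, however, $F$ couples to $S$ and not to the $\Phi_i$:
\beq
y_F\,S\bar F_LF_R+y_{QF}\,H\bar Q_LF_R+\text{\small H.C.}
\label{Yukawa}
\eeq
The second term, with $Q_L$ a quark doublet and $y_{QF}\sim10^{-3}$, only serves to let $F$ decay.

The $\Phi_i$ dependence of \eq{V} is the most general renormalizable one that respects $U(1)_{\rm PQ}$ and breaks the shifts $\Phi_i\to\Phi_i+{\rm const}$ only softly.\footnote{Operators of dimension one or three containing $\Phi_i$ are forbidden by the PQ and gauge symmetries. Kinetic mixing with $S$ is removed by $\Phi_i\to\Phi_i+\epsilon_iS$, which preserves the form of \eq{V}. The mass matrix of the $\Phi_i$ has been diagonalized and the phases of the $b_i$ absorbed. Among degenerate fields only one combination mixes with $S$, and fields that do not mix can be dropped.} We will call the $\Phi_i$ free fields, and order them as $m_1<\dots<m_n$.

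Completing the squares gives, up to a constant,
\beq
\begin{aligned}
V={}&\frac{\lambda_H}{2}\Big(|H|^2-\frac{\kappa}{\lambda_H}|S|^2\Big)^2
+\frac{\lambda}{2}\Big(|S|^2-\frac{w^2}{2}\Big)^2\\
&+\sum_im_i^2\,|\Phi_i-r_iS|^2\,,
\end{aligned}
\label{Vsq}
\eeq
where $r_i=b_i/m_i^2$, $\lambda=\lambda_S-\kappa^2/\lambda_H$, and $\lambda w^2/2=\mu_S^2+\sum_ir_i^2m_i^2$. For $\lambda>0$, the global minimum is where every square vanishes. With $|\vev{S}|=w/\sqrt2$, $|\vev{H}|=v/\sqrt2$, and $|\vev{\Phi_i}|=f_i/\sqrt2$, we find
\beq
v^2=\frac{\kappa w^2}{\lambda_H}\,,\quad f_i=r_iw\,,\quad
f_a^2\equiv w^2+\sum_if_i^2\,,
\label{vevs}
\eeq
where $f_a$ normalizes the PQ current. A free field with $m_i^2\ll b_i$ thus gets a vev far above $w$, while $m_F=y_Fw/\sqrt2$ stays low. The common phase of $S$ and the $\Phi_i$ is left free by \eq{Vsq}. QCD fixes it at the CP conserving point, so the strong CP problem is solved for any $m_i$ and $b_i$.

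Let us now find the spectrum. Denote the real parts of the fluctuations of $S$ and $\Phi_i$, or alternatively their imaginary parts, by $u_0/\sqrt2$ and $u_i/\sqrt2$. In both sectors the quadratic potential is
\beq
V_2=\frac{\chi_\pm}{2w^2}\,u_0^2+\frac12\sum_im_i^2\,(u_i-r_iu_0)^2\,,
\label{V2}
\eeq
where $\chi_+=\lambda w^4$ for the scalars and $\chi_-=\chi$ for the pseudoscalars. The Higgs boson $h$ adds the term $\lambda_Hv^2(h-vu_0/w)^2/2$ to the scalar sector. For modes far below the Higgs mass, this sets $h=vu_0/w$ and replaces $w^2$ by $w^2+v^2$ in \eq{secular} below, a change that we neglect.

For a mode of squared mass $x$, the equation for $u_i$ gives
\beq
u_i=r_i\,t_i\,u_0\,,\qquad t_i\equiv\frac{1}{1-x/m_i^2}\,.
\label{eigvec}
\eeq
The equation for $u_0$ is $(\chi_\pm/w^2-x)u_0=\sum_im_i^2r_i(u_i-r_iu_0)$. Using $m_i^2(t_i-1)=xt_i$, it becomes
\beq
D(x)\equiv x\Big[w^2+\sum_if_i^2\,t_i\Big]=\chi_\pm\,.
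\label{secular}
\eeq
The derivative
\beq
D'(x)=w^2+\sum_if_i^2\,t_i^2\equiv\Lambda^2
\label{Lambda}
\eeq
is positive. Hence there is one root in $(0,m_1^2)$, one between each pair of neighboring poles, and one above $m_n^2$, which accounts for all $n+1$ modes. The normalized eigenvectors are $(u_0,u_i)=(w,f_it_i)/\Lambda$. The mass eigenstates $\xi_k$ therefore enter $S$ as
\beq
S=\frac{w}{\sqrt2}\Big(1+\sum_{\rm even}\frac{\xi_k}{\Lambda_k}
+i\sum_{\rm odd}\frac{\xi_k}{\Lambda_k}\Big).
\label{Sexp}
\eeq
Since the free fields reach the SM only through $S$, the scale $\Lambda_k$ controls all linear couplings of a light state to matter. In particular, a light pseudoscalar couples like a KSVZ axion with decay constant $\Lambda_k$.

We identify $a$ and $\phi$ as the lightest pseudoscalar and scalar. Because $D$ is increasing on $(0,m_1^2)$ and $\chi_+\gg\chi$,
\beq
m_a<m_\phi<m_1\,.
\label{order}
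\eeq
On this interval $1<t_i\le t_1$. The quantity $\bar f^2\equiv(w^2+\sum_if_i^2t_i)/t_1$ thus lies between $f_1^2$ and $f_a^2$. Equation~(\ref{secular}) reads $xt_1\bar f^2=\chi_\pm$, and $1/(xt_1)=1/x-1/m_1^2$. We conclude that
\begin{align}
\frac{f_1^2}{\chi}&\le\frac{1}{m_a^2}-\frac{1}{m_1^2}\le\frac{f_a^2}{\chi}\,,
\label{ma}\\
\frac{f_1^2}{\chi_+}&\le\frac{1}{m_\phi^2}-\frac{1}{m_1^2}\le\frac{f_a^2}{\chi_+}\,.
\label{mphi}
\end{align}
The same ordering of the $t_i$ shows that the squared $\Phi_1$ component of either state, $f_1^2t_1^2/\Lambda^2$, is at least $f_1^2/f_a^2$. When $f_1\approx f_a$, the states $a$ and $\phi$ are therefore the angular and radial modes of the field that carries the decay constant, and $\phi$ is the PQ boson in the sense of Ref.~\cite{DS}. Finally, from $\Lambda_\phi\ge f_1t_1$ and $t_1=\chi_+/(m_\phi^2\bar f^2)$, we get
\beq
\frac{1}{\Lambda_\phi}\le\frac{1}{f_1}\,\frac{m_\phi^2f_a^2}{\chi_+}\,.
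\label{decouple}
\eeq

Equations (\ref{order})--(\ref{decouple}) hold for any number of free fields. The model of Ref.~\cite{DS} is the limit $n=1$, $m_1\to\infty$, at fixed $r_1\gg1$. Then $S=\Phi_1/r_1$, the field $\Phi_1$ inherits the tiny couplings $y_F/r_1$, $\kappa/r_1^2$, and $\lambda_S/r_1^4$, and we have $m_\phi^2=\chi_+/f_a^2$ and $\Lambda_\phi=f_a$. We are interested in the opposite regime, $m_1^2f_a^2\ll\chi_+$. For $f_1\approx f_a$, the above relations give
\beq
m_\phi\approx m_1\,,\quad
\frac{m_\phi^2}{m_a^2}\approx1+\frac{m_1^2f_a^2}{\chi}\,,\quad
\Lambda_\phi\approx\frac{\chi_+}{m_\phi^2f_a}\,.
\label{main}
\eeq
This is our main result. The mass of the PQ boson no longer depends on $m_F$. By lowering $m_1$ at fixed $f_1$, it can be brought arbitrarily close to $m_a$, so the lower bound in \eq{order} is sharp. At the same time, $\phi$ decouples from matter. The reason is that the modulus of $S$ is held in place by the large scale $\chi_+$ and barely follows $\Phi_1$, whereas its phase is held only by $\chi$ and follows readily.

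A light PQ boson has consequences for the other pseudoscalars. Define $\beta_k=\chi/(m_k^2\Lambda_k^2)$, with $m_k$ the mass of the eigenstate $k$, so that $\beta=1$ for a conventional QCD axion. If ${\cal M}^2$ is the pseudoscalar mass matrix, solving ${\cal M}^2u=(1,0,\dots,0)$ gives $u_i=r_iu_0$ and $u_0=w^2/\chi$. Expanding in eigenvectors instead gives $u_0=\sum_kw^2/(m_k^2\Lambda_k^2)$. Hence $\sum_k\beta_k=1$, which is the sum rule of Ref.~\cite{GQR}.

In our model this sum rule is tied to $m_\phi$. For the lightest state, $1/\beta_a=xD'/D$ is the average of the numbers $1,t_1,\dots,t_n$ with weights $w^2,f_1^2t_1,\dots,f_n^2t_n$. The fractional weight of $t_1$ is $f_1^2/\bar f^2\ge f_1^2/f_a^2$, so that
\beq
\frac{f_1^2}{f_a^2}\,\frac{m_a^2}{m_1^2-m_a^2}\le\frac{1}{\beta_a}-1
\le\frac{m_a^2}{m_1^2-m_a^2}\,.
\label{betabound}
\eeq
In the regime of \eq{main}, we obtain
\beq
\sum_{k\ne a}\beta_k=1-\beta_a\approx\frac{m_a^2}{m_\phi^2}\,.
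\label{sumrule}
\eeq
The lightest axion has $\beta_a\approx0.99$ for $m_\phi=10\,m_a$ and $\beta_a\approx0.75$ for $m_\phi=2\,m_a$. In the extreme limit $m_\phi\to m_a$, it hands over the role of the QCD axion to heavier states.

We must make sure that the additional pseudoscalars are harmless. For $r_i\gg1$, the heaviest one, $A$, is essentially the phase of $S$ if its mass is well above the $m_i$. The $j$th lighter root lies below $m_j^2$, so the trace of ${\cal M}^2$ yields
\beq
m_A^2\approx\sum_ir_i^2m_i^2+\frac{\chi}{w^2}\,,
\label{mA}
\eeq
with an error of at most $\sum_im_i^2$. At $x=m_A^2$, the numbers $c_i\equiv-r_i^2t_i$ are positive. Equation~(\ref{secular}) then implies $\sum_ic_i<1$, and \eq{Lambda} gives $\Lambda_A^2/w^2=1+\sum_ic_i^2/r_i^2$. Completeness of the eigenvectors, $\sum_kw^2/\Lambda_k^2=1$, now leads to
\beq
\sum_{k\ne A}\frac{1}{\Lambda_k^2}=\frac{1}{w^2}-\frac{1}{\Lambda_A^2}
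\le\sum_i\frac{c_i^2}{f_i^2}<\frac{1}{\min_if_i^2}\,.
\label{total}
\eeq
All the light pseudoscalars together are thus coupled more weakly than a single KSVZ axion whose decay constant is the smallest of the $f_i$.

Henceforth, we set $w=10$~TeV. For $n=1$, the product of the two roots of \eq{secular} is $m_a^2m_A^2=\chi m_1^2/w^2$, so that $m_A\approx0.6~{\rm keV}\times(m_\phi/m_a)$. A safely heavy state, $m_A\ge10$~GeV, then requires $m_\phi/m_a\gtrsim2\times10^7$. For $n=2$ this restriction disappears, since $\Phi_2$ can make $A$ heavy while $\Phi_1$ carries $f_a$.\footnote{Alternatively, one could add a single free field to the model of Ref.~\cite{DS}, with $w=10^9$~GeV. Equation~(\ref{secular}) then gives the same three lightest masses as below. We prefer $n=2$, which avoids couplings of order $10^{-14}$ and $10^{-18}$.}

Our reference parameters, for $n=2$, are listed in Table~\ref{t1}. They correspond to $m_F=3$~TeV, $\chi_+=10^{15}$~GeV$^4$, $f_1=10^{10}$~GeV, and $f_2=10^9$~GeV, so that $\Phi_1$ carries 99\% of $f_a^2$. The value $\kappa\approx m_h^2/w^2$ reproduces the Higgs mass $m_h\approx125$~GeV. For the two light pseudoscalars, $a$ and $a'$, we can set $t_2=1$. With $z=x/m_1^2$, \eq{secular} becomes
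\beq
\frac{z}{1-z}+0.01\,z=\frac{\chi}{m_1^2f_1^2}\approx0.325\,,
\eeq
whose roots are $z\approx0.244$ and $133$. Equation~(\ref{Lambda}) then gives $\beta_a\approx0.76$ and $\beta_{a'}\approx0.24$, in agreement with \eq{sumrule}. The light scalars, $\phi$ and $\phi'$, lie just below the two poles, with $t_i\approx\chi_+/(m_i^2f_i^2)=10^{19}$ and $10^5$, respectively, and $\Lambda\approx f_it_i$. The radial mode $s$ of $S$ has $m_s\approx\sqrt{\lambda_S}\,w$. We collect the spectrum in Table~\ref{t2}. The PQ boson is twelve orders of magnitude lighter than in Ref.~\cite{DS}, and more than eight orders of magnitude below the estimate in \eq{floor} at the same $f_a$ and $m_F$.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}
\hline
$\lambda_S$ & $\kappa$ & $y_F$ & $\mu_S$\\
\hline
$0.1$ & $1.6\times10^{-4}$ & $0.42$ & 2.2~TeV\\
\hline\hline
$m_1$ & $\sqrt{b_1}$ & $m_2$ & $\sqrt{b_2}$\\
\hline
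1~meV & 1~eV & 100~keV & 32~MeV\\
\hline
\end{tabular}
\caption{Reference parameters of the model with two free fields.}
\label{t1}
\end{table}

\begin{table}[t]
\begin{tabular}{|c|c|c||c|c|c|}
\hline
odd & mass & $\Lambda$ [GeV] & even & mass & $\Lambda$ [GeV]\\
\hline
$a$ & 0.49~meV & $1.3\times10^{10}$ & $\phi$ & 1.0~meV & $10^{29}$\\
$a'$ & 12~meV & $1.0\times10^{9}$ & $\phi'$ & 100~keV & $10^{14}$\\
$A$ & 10~GeV & $10^{4}$ & $s$ & 3.2~TeV & $10^{4}$\\
\hline
\end{tabular}
\caption{Masses of the new spin-0 states at the reference point, and their coupling scales as defined in \eq{Sexp}.}
\label{t2}
\end{table}

Next, we show that this spectrum survives quantum corrections. Let $\Gamma$ be the one-particle irreducible (1PI) effective action and $I$ the classical action, in dimensional regularization. Invariance of the path integral measure under a local shift of $\Phi_i$ gives the Schwinger-Dyson equation $\delta\Gamma/\delta\Phi_i^\dagger=\vev{\delta I/\delta\Phi_i^\dagger}$. The operator on the right is linear in the fields. Its expectation value is therefore the same expression evaluated on the mean fields:
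\beq
\frac{\delta\Gamma}{\delta\Phi_i^\dagger}=-(\Box+m_i^2)\,\Phi_i+b_iS\,.
\label{SD}
\eeq
Integrating this equation and its conjugate, we find
\beq
\begin{aligned}
\Gamma={}&\int d^4x\sum_i\left(|\partial\Phi_i|^2-m_i^2|\Phi_i-r_iS|^2\right)\\
&+\Gamma_0[S,F,{\rm SM}]\,,
\end{aligned}
\label{Gamma}
\eeq
where $\Gamma_0$ does not depend on the fields $\Phi_i$. In terms of diagrams, an external $\Phi_i$ can only attach to a single $S$ line, and cutting that line disconnects the graph. Hence, at no order is there a 1PI correction to $m_i^2$ or to the combination $b_iS$, and no quartic, portal, or Yukawa coupling of $\Phi_i$ is generated. The relation $\vev{\Phi_i}=r_i\vev{S}$ is exact. The argument is unchanged if arbitrary heavy fields are coupled to $S$ or to the SM.

Loops can thus enter \eq{secular} only through $\Gamma_0$, where they correct $\chi_+$ and the vev and kinetic term of $S$. The PQ symmetry of $\Gamma_0$ ensures that $\chi_-$ still comes from the anomaly alone. These corrections are not enhanced by the large $r_i$. Integrating out the $\Phi_i$ replaces the Euclidean kinetic term $p^2$ of $S$ by $p^2Z(p^2)$, where $Z=1+\sum_ir_i^2m_i^2/(m_i^2+p^2)$, and
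\beq
p^2\le p^2Z(p^2)\le p^2+\sum_ir_i^2m_i^2\,.
\eeq
Inside a loop, the free fields therefore act at most like an additional mass $\approx m_A$ for $S$. What remains is a weakly coupled KSVZ model at the TeV scale.

In that model, the $F$ loop responsible for \eq{floor} gives $|\delta\lambda_S|\sim3y_F^4/(8\pi^2)\approx10^{-3}$ per unit of the logarithm, a percent change in $\chi_+$. By \eq{mphi}, even an order one change in $\chi_+$ would shift $m_\phi^2$ by only about a part in $10^{19}$. The 1-loop corrections to the Higgs mass parameter are $\kappa m_s^2/(16\pi^2)\sim10$~GeV$^2$ and $3y_{QF}^2m_F^2/(16\pi^2)\sim0.2$~GeV$^2$, up to logarithms, to be compared with $m_h^2/2\approx8\times10^3$~GeV$^2$. There is no tree level cancellation either, since $m_\phi\approx m_1$, $f_a\approx b_1w/m_1^2$, and $w^2\approx2\mu_S^2/\lambda_S$ are simple products of the inputs. The model thus satisfies finite naturalness.

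We now turn to phenomenology, at the order-of-magnitude level. A light scalar rescales $w$ and $v$, and hence all quark masses, by the factor $1+\xi/\Lambda$. Let $\sigma\approx0.1$ be the fraction of the nucleon mass $m_N$ due to the $u$, $d$, and $s$ quark masses. At leading order, each of $c$, $b$, $t$, and $F$ contributes a further $2(1-\sigma)/27$ \cite{SVZ}. The Yukawa coupling to nucleons is then
\beq
y_N=\Big[\sigma+\frac{8}{27}(1-\sigma)\Big]\frac{m_N}{\Lambda}
\approx\frac{0.34~{\rm GeV}}{\Lambda}\,.
\label{yN}
\eeq
Using \eq{main}, the strength of the force mediated by $\phi$, relative to gravity, is
\beq
\frac{y_N^2}{4\pi G_Nm_N^2}\approx2\times10^{-22}
\left(\frac{m_\phi}{\rm meV}\right)^4\left(\frac{f_a}{10^{10}~{\rm GeV}}\right)^2.
\label{alpha}
\eeq
The range at the reference point is 0.2~mm. Torsion balances are not sensitive to relative strengths below $10^{-4}$ at such distances \cite{Lee,Tan}. The constraint that excludes the light limit of Ref.~\cite{TooVisible} is therefore satisfied here by more than seventeen orders of magnitude.

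The state $A$ is too heavy to be produced in $B$ or $K$ decays, or in stars. It decays promptly into gluons, with a width $\alpha_s^2m_A^3/(32\pi^3w^2)\sim3\times10^{-10}$~GeV, and has a diphoton branching fraction $\sim10^{-4}$. LHC diphoton searches between 10 and 70~GeV \cite{ATLAS,CMS} exclude decay constants up to 4--15~TeV for a benchmark with all gauge anomaly coefficients equal to 10 \cite{CMS}. When gluons dominate both the production and the total width, the signal depends only on the photon coupling. At equal decay constant, that of $A$ is several tens of times smaller than in this benchmark. The resulting limit on $w$ is below a TeV. The quark $F$ has the mass adopted in Ref.~\cite{DS} to evade LHC searches, and $s$ mixes with the Higgs boson by only $\kappa vw/m_s^2\approx4\times10^{-5}$.

Reference~\cite{DS} also proposed $B\to Ka$ and $B\to K\phi$ as the origin of the Belle~II excess in $B^+\to K^+\nu\bar\nu$ \cite{BelleII}. We do not claim this application, and we find that it is not available in the original model either. In both cases, a phase rotation of $F_L$ removes the axion from the Yukawa terms. Its only coupling to quarks is then $(\partial_\mu a/\Lambda_a)\bar F_L\gamma^\mu F_L$. If $U$ is the unitary rotation to the left-handed mass basis, $|U_{Fb}^*U_{Fs}|\le1/2$. The coefficient of $a\,\bar bs$ is thus at most $m_b/(4\Lambda_a)$, or $10^{-9}$ for $\Lambda_a=10^9$~GeV. The excess needs a coefficient above $10^{-8}$ \cite{DS}. The light scalars rescale the whole quark mass matrix, and so conserve flavor at this order.

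Stellar cooling constrains the four light states. Neutron stars require $y_N\lesssim5\times10^{-14}$ for light scalars and provide the leading bound for masses from about an eV to several hundred keV \cite{NS}. Equation~(\ref{yN}) gives $y_N\approx3\times10^{-15}$ for $\phi'$ and $3\times10^{-30}$ for $\phi$. The electron coupling of $\phi'$, $m_e/\Lambda_{\phi'}\approx5\times10^{-18}$, is well below the red giant limit of about $10^{-15}$ \cite{HL}. By \eq{total}, the combined emission of $a$ and $a'$ does not exceed that of one KSVZ axion with a decay constant of $10^9$~GeV, which is allowed.

These conclusions are not special to the reference point. Varying $m_1$ from 0.1~meV to 10~eV, at fixed $f_1$, $f_2$, and $m_2$, covers $1.02\lesssim m_\phi/m_a\lesssim2\times10^4$. The properties of $A$ and $\phi'$ and the bound in \eq{total} are essentially unchanged, and \eq{alpha} does not exceed $2\times10^{-6}$. We may also raise both $f_i$ and lower both $m_i$ by a factor of $10^3$, which leaves $m_A$ fixed. Then $10~{\rm meV}\le m_1\le10$~eV covers the remaining ratios up to $2\times10^7$, with $y_N<10^{-17}$ for both scalars, and with \eq{alpha} exceeding $10^{-4}$ only at submicron ranges, where the limits are far weaker \cite{NS}. The interval between the axion mass and the previously known PQ boson masses is therefore open.

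Let us state the limits of our analysis. The small parameters $m_i^2$ and $b_i$ are protected, but we have not explained their values. The lower bound in \eq{order} has been shown only for the class of models in \eq{V}. As in Ref.~\cite{DS}, we have left aside quantum gravity. Here we must assume that it spoils neither the PQ symmetry nor the softness of the shift symmetry breaking, and the latter requirement becomes more demanding as $\phi$ gets lighter. We have also not computed relic abundances, which depend on inflation and reheating.

Although $\phi$ itself is too weakly coupled to be seen, the scenario can be tested. When $a'$ dominates the sum in \eq{sumrule}, the mass of the PQ boson is fixed by axion observables alone:
\beq
m_\phi\approx m_a\,\frac{m_{a'}\Lambda_{a'}}{\sqrt\chi}\,.
\eeq
At the reference point, $a'$ is twice as heavy as a conventional QCD axion with the same couplings. Its photon coupling is $(\alpha/2\pi\Lambda_{a'})\,|2/3-1.92|\approx1.5\times10^{-12}$~GeV$^{-1}$ \cite{Cortona}, and its nucleon couplings are within a factor of three of the present cooling limits. Two such axions, together with a vector-like quark at a few TeV and a much lighter pseudoscalar coupled to gluons, would point to a PQ boson in the meV range.

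\begin{thebibliography}{99}

\bibitem{Abel}
C.~Abel {\it et al.}, Phys. Rev. Lett. {\bf 124}, 081803 (2020), arXiv:2001.11966.

\bibitem{PQ}
R.~D.~Peccei and H.~R.~Quinn, Phys. Rev. Lett. {\bf 38}, 1440 (1977); Phys. Rev. D {\bf 16}, 1791 (1977).

\bibitem{WW}
S.~Weinberg, Phys. Rev. Lett. {\bf 40}, 223 (1978); F.~Wilczek, Phys. Rev. Lett. {\bf 40}, 279 (1978).

\bibitem{Cortona}
G.~Grilli di Cortona, E.~Hardy, J.~Pardo Vega, and G.~Villadoro, JHEP {\bf 01}, 034 (2016), arXiv:1511.02867.

\bibitem{PDG}
R.~L.~Workman {\it et al.} (Particle Data Group), PTEP {\bf 2022}, 083C01 (2022).

\bibitem{Buschmann}
M.~Buschmann, C.~Dessert, J.~W.~Foster, A.~J.~Long, and B.~R.~Safdi, Phys. Rev. Lett. {\bf 128}, 091102 (2022), arXiv:2111.09892.

\bibitem{DS}
H.~Davoudiasl and M.~Schnubel, ``Bringing Peccei-Quinn Mechanism Down to Earth,'' arXiv:2406.19455.

\bibitem{Farina}
M.~Farina, D.~Pappadopulo, and A.~Strumia, JHEP {\bf 08}, 022 (2013), arXiv:1303.7244.

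\bibitem{Yin}
W.~Yin, ``Feebly-Interacting Peccei-Quinn Model,'' arXiv:2412.17802.

\bibitem{AHR}
K.~Allison, C.~T.~Hill, and G.~G.~Ross, ``An ultra-weak sector, the strong CP problem and the pseudo-Goldstone dilaton,'' arXiv:1409.4029.

\bibitem{TooVisible}
L.~Di Luzio, M.~Redi, A.~Strumia, A.~Tesi, and A.~V.~Titov, ``The Too Visible QCD Axion,'' arXiv:2602.10057.

\bibitem{Murayama}
H.~Murayama, ``GeV-scale QCD Axion,'' arXiv:2601.02465.

\bibitem{KSVZ}
J.~E.~Kim, Phys. Rev. Lett. {\bf 43}, 103 (1979); M.~A.~Shifman, A.~I.~Vainshtein, and V.~I.~Zakharov, Nucl. Phys. B {\bf 166}, 493 (1980).

\bibitem{PP}
F.~Piazza and M.~Pospelov, Phys. Rev. D {\bf 82}, 043533 (2010), arXiv:1003.2313.

\bibitem{Ma}
E.~Ma, Phys. Rev. Lett. {\bf 86}, 2502 (2001), arXiv:hep-ph/0011121.

\bibitem{clockwork}
K.~Choi and S.~H.~Im, arXiv:1511.00132; D.~E.~Kaplan and R.~Rattazzi, arXiv:1511.01827; T.~Higaki, K.~S.~Jeong, N.~Kitajima, and F.~Takahashi, arXiv:1512.05295.

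\bibitem{GQR}
B.~Gavela, P.~Qu\'ilez, and M.~Ramos, ``The QCD axion sum rule,'' arXiv:2305.15465.

\bibitem{SVZ}
M.~A.~Shifman, A.~I.~Vainshtein, and V.~I.~Zakharov, Phys. Lett. B {\bf 78}, 443 (1978).

\bibitem{Lee}
J.~G.~Lee, E.~G.~Adelberger, T.~S.~Cook, S.~M.~Fleischer, and B.~R.~Heckel, Phys. Rev. Lett. {\bf 124}, 101101 (2020), arXiv:2002.11761.

\bibitem{Tan}
W.-H.~Tan {\it et al.}, Phys. Rev. Lett. {\bf 124}, 051301 (2020).

\bibitem{ATLAS}
ATLAS Collaboration, JHEP {\bf 07}, 155 (2023), arXiv:2211.04172.

\bibitem{CMS}
CMS Collaboration, arXiv:2603.03250.

\bibitem{BelleII}
I.~Adachi {\it et al.} (Belle II Collaboration), Phys. Rev. D {\bf 109}, 112006 (2024), arXiv:2311.14647.

\bibitem{NS}
D.~F.~G.~Fiorillo, A.~Lella, C.~A.~J.~O'Hare, and E.~Vitagliano, ``Leading bounds on micro- to picometer fifth forces from neutron star cooling,'' arXiv:2506.19906.

\bibitem{HL}
E.~Hardy and R.~Lasenby, JHEP {\bf 02}, 033 (2017), arXiv:1611.05852.

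\end{thebibliography}

\end{document}
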